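\documentclass[11pt]{amsart}

\usepackage[colorlinks=true,citecolor=cyan]{hyperref}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\sR{{}^*\R}
\def\sZ{{}^*\Z}
\def\eps{{\varepsilon}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\cW{{\mathcal W}}
\def\mass#1{\langle #1 \rangle}

\begin{document}

\title{On the generating series of real polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{11J81, 11P21, 52B20}
\keywords{Transcendence, Hecke--Mahler series, lattice points, Ehrhart series}

\begin{abstract}
We prove that the generating series of the lattice points of a real polyhedron, of any dimension,
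takes a rational or a transcendental value at $1/b$, for every integer $b \ge 2$.
\end{abstract}

\maketitle

\section{Introduction and results}

Throughout, $b \ge 2$ is an integer. This paper answers the following question:

\medskip
{\it Can a sum of powers of $b$, taken over the lattice points of a polyhedron,
be an irrational algebraic number?}
\medskip

For a rational polyhedron, such a sum is rational. The first irrational case is a plane sector,
which leads to the Hecke--Mahler number $\sum_{n \ge 0} b^{-\lfloor n \alpha \rfloor}$.
Its transcendence was proved by Mahler \cite{Mah29} for quadratic $\alpha$, and it is known for
every positive irrational $\alpha$ \cite{AdDa77,LoPo77}. Ferenczi and Mauduit \cite{FeMa97} allowed
an arbitrary intercept, Bugeaud and Laurent \cite{BuLa23} then allowed any algebraic base,
and Luca, Ouaknine, and Worrell \cite{LuOuWo25} added polynomial weights.

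All these numbers are governed by one rotation of the circle. Their digits repeat so well that a
single multiplication by $b^u - 1$, or by a power of it, cancels almost all of them over a long range.
Repetitions of this kind also lie behind \cite{AdBu07,AdBuLu04} and the recent papers \cite{Ngu26,SeSt26}.
They are not available for a general polyhedron of dimension three or more,
and we know of no published transcendence result in that generality. We begin with the direct
analogue of the Hecke--Mahler number.

\begin{theorem} \label{mainex}
For all positive real numbers $\alpha_1, \ldots, \alpha_k$, the number
$$
\sum_{n_1, \ldots, n_k \ge 0} b^{- \lfloor n_1 \alpha_1 + \cdots + n_k \alpha_k \rfloor}
$$
is rational or transcendental.
\end{theorem}

By a \emph{polyhedron} we mean a subset of $\R^k$ defined by finitely many affine inequalities, strict or not,
with real coefficients. No Diophantine condition is imposed on these coefficients.

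\begin{theorem} \label{main}
Let $\Pi$ be a polyhedron in $\R^k$. Let $\ell$ be a linear form with integer coefficients such that
$\{x \in \Pi : \ell(x) \le N\}$ is bounded for every $N$. Let $P$ be in $\Z[X_1, \ldots, X_k]$. Then
$$
\sum_{m \in \Pi \cap \Z^k} P(m) \, b^{-\ell(m)}
$$
is rational or transcendental. The same is true of every polynomial, with rational coefficients,
in finitely many such sums formed with the same base~$b$.
\end{theorem}

Theorem \ref{mainex} is the case where $\Pi$ is given by $n_1, \ldots, n_k \ge 0$ and
$n \le \sum n_i \alpha_i < n+1$, with $\ell = n$. The cone over a polytope gives Ehrhart series.

\begin{corollary} \label{ehrhart}
For every real polytope $\Delta$ in $\R^k$, the number
$\sum_{n \ge 0} \# (n \Delta \cap \Z^k) \, b^{-n}$ is rational or transcendental.
\end{corollary}

The rational alternative cannot be removed from Theorem \ref{main}, even for irrational polyhedra, and
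we do not decide in general which alternative holds; see Section \ref{sec4}.
In some cases irrationality is elementary.

\begin{corollary} \label{beatty}
Let $\alpha_1, \ldots, \alpha_k$ be positive algebraic numbers such that $1, \alpha_1, \ldots, \alpha_k$
are linearly independent over $\Q$. Then
$\sum_{n \ge 1} \lfloor n \alpha_1 \rfloor \cdots \lfloor n \alpha_k \rfloor \, b^{-n}$ is transcendental.
\end{corollary}

We derive Theorem \ref{main} from a criterion in which polyhedra do not appear.
A \emph{progression} of rank $e$ and size $K$, with generators $v = (v_1, \ldots, v_e)$, is a set
$$
\{ a + y \cdot v : y \in \Z^e, \ |y| \le K \},
$$
where $a, v_1, \ldots, v_e$ are real and $|\cdot|$ is the maximum norm.

\begin{theorem} \label{crit}
Let $f$ in $\Z[[z]]$ have coefficients of at most polynomial growth, and let $\rho, \kappa$ be positive integers.
Assume that for every integer $M \ge 2$ there is $B$ such that the following holds for infinitely many $N$.
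For some product $Q$ of at most $B$ binomials $1 - z^u$ with $u \ge 1$, the exponents $n \le N$ occurring
in $Qf$ lie in a union of at most $B$ progressions of rank at most $\rho$ and size $N^{1/M}$,
having at most $M^\kappa$ distinct tuples of generators.
Then $f(1/b)$ is rational or transcendental.
\end{theorem}

\begin{corollary} \label{lambert}
Let $\cN$ be an infinite set of positive integers composed of primes from a fixed finite set.
Then $\sum_{n \in \cN} 1/(b^n - 1)$ is transcendental.
\end{corollary}

Multiplying by binomials to cancel repetitions is the device of \cite{AdBuLu04,LuOuWo25}. For polyhedra,
we find the binomials by Barvinok's decomposition of cones \cite{Bar94}, stopped before the cones
become unimodular, as in \cite{Kop07}. We then insert the sparse series $Qf$ into the minimal polynomial of
$f(1/b)$ and use the gaps in the result, following Knight \cite{Kni91} and Bailey, Borwein, Crandall, and
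Pomerance \cite{BBCP04}. Their argument needs non-negative coefficients, which $Qf$ does not have.
Most of our work consists in ruling out cancellation. The principle that, in characteristic zero,
the largest part of the support survives in a product appears in Berarducci's work on
generalized power series \cite{Ber00}. Our only Diophantine tool for Theorem \ref{crit} is Liouville's inequality.

\section{Proof of Theorem \ref{crit}} \label{sec2}

\subsection{Auxiliary results.}

\begin{lemma} \label{sqfree}
Let $d \ge 2$ and $\nu \ge 1$. Let $\eta$ be a form of degree $\nu$ in $n \nu$ variables over a field
of characteristic zero, all of whose monomials are square-free. Assume that $n$ of these monomials
are pairwise coprime. If $n$ is large enough in terms of $d$ and $\nu$, then $\eta^d$ contains a square-free monomial.
\end{lemma}

\begin{proof}
Assume the contrary. We may take the coefficients to be complex. Put
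$\| \sum c_\alpha x^\alpha \|^2 = \sum \alpha! \, |c_\alpha|^2$. For forms $g$ and $h$, Bombieri's
inequality \cite{BBEM90} and the Cauchy--Schwarz inequality give
$$
\|g\|^2 \|h\|^2 \le \|gh\|^2 \le 2^{\deg g + \deg h} \|g\|^2 \|h\|^2 .
$$
As in \cite{KeNe79}, replace $\eta$ by an element of least norm in the closure of the set of forms
$\eta(t_1 x_1, t_2 x_2, \ldots)$ with $t_i > 0$ and $\prod t_i = 1$. This element is non-zero, because
the product of the $n$ distinguished coefficients is constant on the closure.
By minimality, $\|\partial_i \eta\|$ does not depend on $i$. After scaling, we have $\|\eta\| = 1$ and
$\|\partial_i \eta\|^2 = 1/n$. Since $\eta^d$ still has no square-free monomial,
$$
1 \le \|\eta^d\|^2 \le \sum_i \|\partial_i^2 (\eta^d)\|^2
= \sum_i \| d(d-1) \eta^{d-2} (\partial_i \eta)^2 \|^2 \ll_{d, \nu} \frac{1}{n} .
$$
This bounds $n$.
\end{proof}

We need a version of Lemma \ref{sqfree} for functions. Let $F$ be a field of characteristic zero,
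$\Gamma$ a torsion-free abelian group, and $J$ a finite set. For $j$ in $J$, let $\Theta_j$ be a set and
$\Sigma_j$ a non-empty subset of $\Gamma$. Assume that
\begin{equation} \label{indep}
\sum_{j \in J} x_j = 0, \quad x_j \in \Sigma_j + \Sigma_j - \Sigma_j - \Sigma_j
\quad \Longrightarrow \quad x_j = 0 \ \hbox{ for all $j$.}
\end{equation}
For $\emptyset \ne S \subset J$, put $\Theta_S = \prod_{j \in S} \Theta_j$ and $\Sigma_S = \sum_{j \in S} \Sigma_j$.
Let $\cM_S$ be the set of functions $\Theta_S \times \Gamma \to F$ which vanish unless the second variable lies
in some finite union of translates of $\Sigma_S$. It is a module over the domain $F[\Gamma]$.
For disjoint $S$ and $S'$, convolution in the second variable involves only finite sums and gives a bilinear map
$\cM_S \times \cM_{S'} \to \cM_{S \cup S'}$.

\begin{lemma} \label{conv}
For $d \ge 2$ and $s \ge 1$, there is an integer $m(d,s)$ with the following property.
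Let $\cS$ be a family of $s$-element subsets of $J$ and let $\varphi_S$ be in $\cM_S$ for $S$ in $\cS$.
Assume that $\varphi_S$ is non-torsion for $m(d,s)$ pairwise disjoint sets $S$. Then, for some $I \subset J$, the sum
$$
\Phi_I = \sum \varphi_{S_1} * \cdots * \varphi_{S_d},
$$
taken over the ordered partitions of $I$ into $d$ members of $\cS$, is non-torsion.
\end{lemma}

\begin{proof}
Let $\K$ be the field of fractions of $F[\Gamma]$. If $\pi$ is a partition of $S$, a \emph{product along $\pi$}
is a convolution of elements $g_D \in \cM_D$, $D \in \pi$.
Let $\cM_S^\nu$ be the span of the products along partitions with at least $\nu$ parts. We first prove:

\smallskip
$(*)$ {\it Let $\varpi$ be a partition of $I$ and let $\mu_D : \cM_D \to \K$, $D \in \varpi$, be
$F[\Gamma]$-linear maps vanishing on $\cM_D^2$. Suppose that a finite sum of products, along partitions of $I$
with at least $|\varpi|$ parts, is zero. Then the sum of $\prod_D \mu_D(g_D)$ over its products
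along $\varpi$ is zero.}
\smallskip

Expand each product into terms $\delta_a * g_{D_1} * g_{D_2} * \cdots$, with $a \in \Gamma$ and each $g_D$
supported on $\Sigma_D$. Order the finitely many points $a$ which occur. If $a + \Sigma_I$ meets $a' + \Sigma_I$, then
$a - a' = \sum u_j$ with $u_j \in \Sigma_j - \Sigma_j$. By \eqref{indep}, a point $a + \sum x_j$ with
$x_j \in \Sigma_j$ lies in $a' + \Sigma_I$ exactly when $x_j + u_j \in \Sigma_j$ for all $j$.
Cut each $\Sigma_j$ into finitely many pieces according to these conditions, and expand again.
The support of each term is now contained in, or disjoint from, each set $a' + \Sigma_I$.
Take the first $a'$ for which it is contained, and rewrite the term with $a'$ in place of $a$
by translating its factors. None of this changes the quantity in $(*)$.
Terms with different points $a'$ have disjoint supports, so we may treat each $a'$ separately.

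We are left with a vanishing sum of ordinary products of functions on $\prod_{j \in I} X_j$, where
$X_j = \Theta_j \times \Sigma_j$. For $D$ in $\varpi$, let $E_D$ be the space of $F$-valued functions on
$\prod_{j \in D} X_j$, modulo the span of the products of two functions of complementary non-empty sets of variables.
Choose $F$-linear forms on the spaces $E_D$ and apply them one after the other, each time with the
remaining variables fixed. If $\pi \ne \varpi$ and $|\pi| \ge |\varpi|$, then some $D$ in $\varpi$ lies in no part of $\pi$,
and the form attached to the first such $D$ annihilates every product along $\pi$.
Hence the products along $\varpi$ add up to zero in $\bigotimes E_D$. As $\mu_D$ induces an
$F$-linear map on $E_D$, this proves~$(*)$.

Now assume that every $\Phi_I$ is torsion. Let $\nu(S)$ be the largest $\nu$ for which
$\varphi_S \in \cM_S^\nu \otimes \K$. It is infinite if $\varphi_S$ is torsion and at most $s$ otherwise.
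Let $n$ be so large that Lemma \ref{sqfree} applies for all $\nu \le s$. Put $m_0 = 0$,
$m_\nu = s m_{\nu-1} + n$, and $m(d,s) = m_s$. Let $\nu \ge 1$ be least such that
$\nu(S) \le \nu$ for $m_\nu$ disjoint sets $S$. Remove from $J$ the union of a maximal disjoint family
of sets with $\nu(S) < \nu$. It has at most $s m_{\nu - 1}$ elements. All the remaining sets satisfy
$\nu(S) \ge \nu$, and $n$ disjoint ones satisfy $\nu(S) = \nu$.

After multiplying by a non-zero element of $F[\Gamma]$, write each remaining $\varphi_S$ as a sum of products
with at least $\nu$ factors. For each of the $n$ disjoint sets, there is a partition $\pi$ into $\nu$ parts
such that the products along $\pi$ have a non-zero sum in
$\bigotimes_{D \in \pi} \bigl( (\cM_D / \cM_D^2) \otimes \K \bigr)$.
Choose maps $\mu_D$ as in $(*)$ whose tensor product does not vanish on this sum.
We obtain $n \nu$ disjoint sets $D$, and we attach a variable $x_D$ to each of them.
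If $\pi$ consists of any $\nu$ of these sets and its union $S$ is in $\cS$, let $c_\pi$ be the sum of
$\prod \mu_D(g_D)$ over the products along $\pi$ in $\varphi_S$. Put
$\eta = \sum_\pi c_\pi \prod_{D \in \pi} x_D$. By $(*)$, applied to a vanishing multiple of each $\Phi_I$,
the form $\eta^d$ has no square-free monomial. This contradicts Lemma \ref{sqfree}.
\end{proof}

\subsection{Preliminaries.} \label{prelim}

Assume that $\xi = f(1/b)$ is algebraic of degree $d \ge 2$. Let $\sR$ be an ultrapower of $\R$ along
a non-principal ultrafilter on the positive integers, and let $\sZ$ and $\F$ be the corresponding
ultrapowers of $\Z$ and $\Q$. A \emph{finite} set is always finite in the ordinary sense.
For positive $X$ in $\sR$, we write $O(X)$ for the group of elements bounded by a real multiple of $X$, and also
for an unspecified element of this group. A vector over $\F$ has \emph{height at most $K$} if it equals $y/n$, with
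$y$ and $n$ over $\sZ$, $|y| \le K$, and $1 \le n \le K$. Progressions are now taken in $\sR$, with parameters in $\sZ$.

An \emph{expansion of width $L$} is an internal function $\tau : \sR \to \F$, supported on at most $b^L$
points of $[-L, \infty)$, such that
$$
|\tau(x)| \le b^{L - x}, \quad b^{\lceil x + L \rceil} \tau(x) \in \sZ \qquad (x \in \sR).
$$
Its \emph{mass} is $\mass{\tau} = \sum_x \tau(x)$. Expansions of width $O(L)$ form a ring under convolution,
and the mass is a ring homomorphism.

We say that $(H_e)$ holds if there is an integer $\kappa$ such that, for infinitely many integers $R$,
there are infinite $K \le L$ and expansions $q, \tau$ of width $O(L)$ satisfying:
\begin{itemize}
\item[(a)] $q$ has finite support and $|\mass{q}| \ge b^{-O(L)}$;
\item[(b)] $|\mass{q} \xi - \mass{\tau}| \le b^{-L K^R}$;
\item[(c)] $\tau$ is supported on finitely many progressions of rank at most $e$ and size~$K$;
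\item[(d)] there is a set $\cW$ of at most $R^\kappa$ vectors in $\sR^\rho$ such that the generators of each of
these progressions have the form $z \cdot w$, with one and the same $w \in \cW$ and with vectors
$z \in \F^\rho$ of height at most $K$.
\end{itemize}

The hypothesis of Theorem \ref{crit} implies $(H_\rho)$. Indeed, take $M = R+2$, $N$ infinite, and $K = L = N^{1/M}$.
Let $q(n)$, and $\tau(n)$ for $n \le N$, be $b^{-n}$ times the $n$-th coefficients of $Q$ and of $Qf$.

On the other hand, $(H_0)$ is false. If $q$ and $\tau$ have finite support, then their restrictions to $O(L)$ have masses
of height $b^{O(L)}$, and the first one is non-zero by (a). Their quotient is within $b^{-\omega L}$ of $\xi$ for some
infinite $\omega$, contrary to Liouville's inequality.

Hence there is $e \ge 1$ such that $(H_e)$ holds and $(H_{e-1})$ does not. We fix a large $R$ as in $(H_e)$
and look for a contradiction. The letter $c$ denotes positive real numbers, not always the same, which
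depend only on $d, e, \rho, \kappa$, and on the constant $C$ when one is present. They never depend on $R$,
which is taken large in terms of all of them. Put
$$
T = \lfloor (R/10)^{1/3} \rfloor, \quad H = K^T, \quad Y = L K^{9 T^3}, \quad G = O(Y) / O(L).
$$
The group $G$ is a vector space over $\Q$. Define $\varphi : G \to \F$ by $\varphi(g) = \sum_{x \in g} \tau(x)$
if the class $g$ meets the support of $\tau$ in a finite set, and by $\varphi(g) = 0$ otherwise.
We use the same letter for an element of $O(Y)$ and for its class.

A linear map $A$ from a power of $\F$ to $\sR$ is \emph{separated} if $|A(y)| \ge L H^3$ for every
non-zero $y$ of height at most $H$. Hyperplanes are always affine.

\begin{lemma} \label{generic}
Let $A$ be separated, $W$ a subspace of dimension $n$ with $1 \le n \le de$, and $\gamma \in \sR$. Let $\cP$ be a progression
of rank at most $n$ and size $K$, with generators $v_j$. Assume that the points $y \in W$ of height at most $K^C$
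for which $A(y) + \gamma$ is within $L K^C$ of $\cP$ do not all lie in one hyperplane of $W$.
Then $\cP$ has rank $n$, and $W$ has a basis $\hat v_1, \ldots, \hat v_n$ of vectors of height at most $K^c$ such that
$|A(\hat v_j) - v_j| \le L K^c$. This basis is determined by the generators,
and points of $\cP$ with distinct parameters are at least $L H^2$ apart.
\end{lemma}

\begin{proof}
Take affinely independent such points $y_0, \ldots, y_n$, and let $z_0, \ldots, z_n$ be the parameters of nearby points of $\cP$.
If the vectors $z_j - z_0$ satisfied a linear relation, we could take it of height at most $K^c$.
The same combination of the $y_j - y_0$ would be non-zero, of height at most $K^c$, with image at most $L K^c$ in absolute value.
This is impossible, since $A$ is separated. So the $z_j - z_0$ form an invertible $n \times n$ matrix,
and applying its inverse to the $y_j - y_0$ gives the $\hat v_j$. The last sentence follows again from separation.
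\end{proof}

\subsection{Essential generators.}

For $1 \le i \le T$, put $L_i = L H^{4Ti}$ and $Y_i = L_i H^{3T}$. A tuple $v \in \sR^e$ is \emph{$i$-proper} if
$|v| \le Y_i H$ and $|y \cdot v| \ge L_i$ for every non-zero $y$ of height at most $H$. Such a tuple is \emph{inessential}
if there is a non-zero $\Lambda$ in $\F[G]$ such that, for each $\gamma$ in $G$, the set
\begin{equation} \label{iness}
\{ y \in \sZ^e : |y| \le K, \ (\Lambda * \varphi)(\gamma + y \cdot v) \ne 0 \}
\end{equation}
lies in finitely many hyperplanes. Otherwise it is \emph{essential}.

\begin{lemma} \label{descent}
For each $i = 1, \ldots, T$, there is an essential $i$-proper tuple~$v^{(i)}$.
\end{lemma}

\begin{proof}
Assume that there is none for some $i$. Taking a product, we find one $\Lambda$ which serves for all the
$i$-proper tuples of generators occurring in (c).

We first replace $\Lambda$ by an expansion. Let $\F_0$ be the subfield of $\F$ of elements of height $b^{O(L)}$.
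Then $b^{\lfloor x \rfloor} \varphi(x) \in \F_0$ for all $x$ in $O(Y)$. Choose representatives $x$ of the classes in the support of
$\Lambda$, and apply to the numbers $b^{\lfloor x \rfloor} \Lambda(x)$ an $\F_0$-linear form $\F \to \F_0$ which does not
vanish on all of them. This preserves the zeros of $\Lambda * \varphi$. After translating and scaling,
$\Lambda$ is induced by a finitely supported expansion $\lambda$ of width $O(L)$, whose points lie in distinct
classes, the least one being $0$. In particular, $|\mass{\lambda}| \ge b^{-O(L)}$.

Put $q' = \lambda * q$ and $\tau' = \lambda * \tau$. Then $\tau'$ is supported on finitely many translates of the
progressions in (c). Call \emph{null cluster} the intersection of the support of $\tau'$ with an interval $[x-r, x+r]$,
if its mass is zero and no point of the support is at a distance in $(r, 3r]$ from $x$.
Two null clusters are disjoint or nested, so their union is an internal set of mass zero.
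Delete it from $\tau'$, and delete also the points beyond $Y_i$. The mass changes by at most $b^{-Y_i + O(L)}$.
We examine what remains on a progression $\gamma + y \cdot v$ of rank $e$.

Let $v$ be $i$-proper; we may assume that $\gamma \in O(Y)$. By Lemma \ref{generic} and \eqref{iness}, if $y$ avoids
finitely many hyperplanes, then the support of $\lambda * \tau$ has only finitely many points within $LK$ of $\gamma + y \cdot v$,
and those in the class of $\gamma + y \cdot v$ have total mass zero. They form a null cluster.
So the remaining parameters $y$ lie in finitely many hyperplanes.

If $|v| > Y_i H$, then the remaining parameters lie in one hyperplane, since $e+1$ affinely independent ones would give $|v| \le Y_i K^c$.
In both cases, Cramer's rule shows that the points with parameters in a hyperplane lie in a progression of rank less than $e$ and size $K^c$,
whose generators have the form $z \cdot v$ with $z$ of height at most $K^c$.

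In the last case, $|y \cdot v| < L_i H$ for some $y$ in $\sZ^e$ with $|y| \le H$ and, say, $y_e \ne 0$.
Each point of the progression is then within $L_i H^2$ of a progression of size $H^2$ with generators
$v_1/y_e, \ldots, v_{e-1}/y_e$, and we move its mass there.

The resulting expansions satisfy (a)--(d) with $e, R, K, L, \kappa$ replaced by $e-1$, $T$, $H^2$, $L_i H^2$, $4 \kappa$.
Since $(H_{e-1})$ fails, this is impossible for large $R$.
\end{proof}

\subsection{Shapes.}

Put $U = (\F^e)^T$ and $A(y_1, \ldots, y_T) = \sum_i y_i \cdot v^{(i)}$. This map is separated, because the last non-zero term
dominates the others. The \emph{support} of a vector or of a subspace of $U$ is the set of indices $i$ at which it has a non-zero component.

Call $y \in U$ a \emph{lift} if it has height at most $H^{1/(2\rho+2)}$ and $|A(y) - z \cdot w| \le LH$ for some
$w$ in $\cW$ and some $z$ of height at most $K$. The lifts attached to a given $w$ span a space $E$ of dimension at most $\rho$.
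Indeed, any $\rho + 1$ of the vectors $z$ satisfy a linear relation of height at most $K^c$, and by separation the
corresponding lifts satisfy it too. For $y$ in $E$, the vectors of $E$ whose support is contained in that of $y$ form a subspace which
has the same support as $y$ and is defined by the vanishing of at most $\rho$ components.
Hence the lifts have at most $R^\kappa (T+1)^\rho \le T^{r_0}$ distinct supports, where $r_0 = 4 \kappa + 2 \rho$.

Put $m = \max_{s \le e} m(d,s)$, $t_0 = e^2 r_0$, and $n_0 = (m t_0)^{t_0}$. A random set of $n_0$ indices
contains a given set of more than $r_0$ indices with probability at most $(n_0/T)^{r_0+1}$.
As $T$ is large, we can fix a set $I_0$ of $n_0$ indices such that
\begin{equation} \label{support}
\hbox{every lift supported in $I_0$ has at most $r_0$ non-zero components.}
\end{equation}

For a subspace $W$ of $U$, let $X(W,C)$ be the set of $x$ in $\sR$ such that $|x - A(y)| \le L K^C$ for some
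$y \in W$ of height at most $K^C$. This $y$ is unique, and we denote it by $y(x)$. An ultrafilter on $X(W,C)$ is
\emph{generic} if it contains no set on which $y(x)$ stays in a hyperplane of $W$.
``Almost all'' for a product $\cU_1 \otimes \cdots \otimes \cU_s$ means for $\cU_1$-almost all $x_1$,
for $\cU_2$-almost all $x_2$, and so on. If each $\cU_j$ is generic on $X(W_j, C)$, then $\sum y(x_j)$ almost always avoids
any given hyperplane of $\bigoplus W_j$; to see this, consider the last variable on which its equation depends.

A \emph{shape} is a sequence $(W_1, \ldots, W_s)$ of non-zero subspaces of total dimension $e$, whose supports are disjoint subsets of $I_0$.
Its support is their union and its \emph{type} is $(r,s)$, where $r$ is the size of the support. Types are ordered lexicographically.
The shape is \emph{$C$-essential} if, for every non-zero $\Lambda$ in $\F[G]$, there are $\gamma \in G$ and generic ultrafilters
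$\cU_j$ on $X(W_j, C)$ such that
$$
(\Lambda * \varphi)(x_1 + \cdots + x_s + \gamma) \ne 0 \quad \hbox{for almost all $(x_1, \ldots, x_s)$.}
$$
In this case, Lemma \ref{generic} applies to one of the progressions in (c) and shows that $\bigoplus W_j$ has a basis of lifts.
So $r \le e r_0$, by \eqref{support}, and there are at most $t_0$ possible types.

\begin{lemma} \label{growth}
Given $m$ $C$-essential shapes of the same type with disjoint supports, there is a $C'$-essential shape of larger type
supported in the union of these supports. Here $C' \ge C$ depends only on $C, d, e, \rho, \kappa$.
\end{lemma}

This lemma completes the proof of Theorem \ref{crit}. By Lemma \ref{descent}, the $n_0$ factors of $U$ indexed by $I_0$
are $1$-essential shapes with disjoint supports. Divide them into groups of $m t_0$. Each group contains $m$ shapes
of the same type, so Lemma \ref{growth} replaces it by a single shape. The new shapes have disjoint supports, and the least
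type has increased. After $t_0$ such rounds one shape remains, although the least type has increased $t_0$ times.
This is a contradiction. The constants $C$ which occur are bounded independently of $R$, as required.

\subsection{Proof of Lemma \ref{growth}.}

Let $(r,s)$ be the common type. Assume that the conclusion fails for a sufficiently large $C'$.
List the subspaces of the $m$ shapes as $(W_j)_{j \in J}$, in an order extending the order within each shape.
Put $W_S = \bigoplus_{j \in S} W_j$, and let $\cS$ be the family of the sets $S \subset J$ for which $(W_j)_{j \in S}$ is a shape of type $(r,s)$.

We adjoin generic points by means of an iterated ultrapower \cite[Section 6.5]{ChKe90}.
Let $\Theta_j$ be the set of pairs $(\cU, n)$, where $\cU$ is a generic ultrafilter on $X(W_j, C)$ and $n$ is a positive integer.
Order the disjoint union of the $\Theta_j$ by $j$, then by $\cU$ (in any fixed total order), then by $n$.
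To each $\theta \in \Theta_j$ attach a variable $x_\theta$ ranging over $X(W_j, C)$.
For any set $Z$, let $Z'$ be the set of $Z$-valued functions of finitely many of these variables, modulo equality almost everywhere
for the product of the corresponding ultrafilters, taken in increasing order. The elements of $Z \subset Z'$ are the \emph{constants}.
All maps and relations, internal or not, extend to these sets, and \L o\'s's theorem holds. Moreover,
\begin{equation} \label{const}
\hbox{an element expressible in each of two disjoint sets of variables is constant.}
\end{equation}
Indeed, the last variable involved occurs in only one of the two expressions. That expression is therefore almost everywhere
independent of it, and we conclude by induction.

For $\theta = (\theta_j)$ in $\Theta_S$, put $x_\theta = \sum x_{\theta_j}$ and $y_\theta = \sum y(x_{\theta_j})$.
The point $y_\theta$ lies in no constant hyperplane of $W_S$. So, when $\dim W_S \le de$ and $\gamma$ is constant,
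Lemma \ref{generic} applies to every progression of rank at most $\dim W_S$ and size $K$ which comes within $LK$ of $x_\theta + \gamma$.
For $S$ in $\cS$, define
$$
\varphi_S(\theta, \gamma) = \varphi(x_\theta + \gamma) \in \F' \qquad (\theta \in \Theta_S, \ \gamma \in G).
$$
We show that these functions contradict Lemma \ref{conv}.

\smallskip
{\it Step 1. The functions $\varphi_S$ fit the setting of Lemma \ref{conv}.}
Put $\Omega = O(LH)/O(L)$ and $\Gamma = G / \Omega$. Let $\Sigma_j \subset \Gamma$ consist of the classes of the $A(u)$, for
$u \in W_j$ of height at most $K^c$. Separation gives \eqref{indep}. If $\varphi_S(\theta, \gamma) \ne 0$, then the class of $x_\theta + \gamma$ contains a point
$a + z \cdot v$ of a progression in (c). By Lemma \ref{generic}, $\gamma$ is within $L K^c$ of $a + A(u)$, where
$u = z \cdot \hat v - y_\theta$ lies in $W_S'$ and has height at most $K^c$. By \L o\'s's theorem, a constant $u$ has the same properties.
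Thus $\gamma$ lies in $a + \Sigma_S$ modulo $\Omega$, and $a$ belongs to a finite set independent of $\theta$.
Lemma \ref{generic} also shows that $\varphi_S(\theta, \cdot)$ has finite support on each coset of $\Omega$.
Fix a splitting $G = \Omega \times \Gamma$ and let $F$ be the field of fractions of $\F'[\Omega]$.
Then $\varphi_S$ becomes an element of $\cM_S$. This identification respects convolution, and torsion over $F[\Gamma]$ is the same as torsion over $\F'[G]$.

\smallskip
{\it Step 2. If $S$ is one of the $m$ given shapes, then $\varphi_S$ is non-torsion.}
Otherwise, for some finite $D \subset G$, the vectors $(\varphi(x_\theta + \gamma - \delta))_{\delta \in D}$, with $\theta \in \Theta_S$ and $\gamma \in G$,
span a proper subspace $E$ of $(\F')^D$. A basis chosen among them involves only indices $(\cU, n)$ with $n \le n_1$, say.
The substitution $n \mapsto n + n_1$ preserves the order and the ultrafilters. It therefore transforms this basis into linearly independent vectors,
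which again lie in $E$. By \eqref{const}, the reduced echelon basis of $E$ is constant. Hence $\varphi_S$ is annihilated
by a non-zero element of $\F[G]$, which is impossible for a $C$-essential shape.

\smallskip
{\it Step 3. Every $\Phi_I$ is torsion.}
Let $I$ be a disjoint union of $d$ members of $\cS$. Then $W_I$ has dimension $de$, its support has $dr$ elements, and $|I| = ds$.
Let $\sum p_k X^k$ be the minimal polynomial of $\xi$ over $\Z$, and put
$$
\sigma = \sum_{k=0}^d p_k \, q^{*(d-k)} * \tau^{*k}.
$$
This is an expansion of some width $L_0 = O(L)$, with $L_0 \ge L$, and (b) gives $|\mass{\sigma}| \le b^{-LK^R + O(L)}$.
If $x \in O(Y)$ and $\sigma$ vanishes on $(x, x + 4L_0]$, then $\sum_{x' \le x} \sigma(x')$ is an integer multiple of $b^{-\lceil x + L_0 \rceil}$
of smaller absolute value, so it is zero. Consequently, if the support of $\sigma$ has only finitely many points
within $LK$ of some $x \in O(Y)$, then the mass of $\sigma$ on the class of $x$ is zero.

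Fix $\theta$ in $\Theta_I$ and let $\gamma$ be in $O(Y)$. The terms of $\sigma$ with $k < d$ are supported on finitely many progressions of rank less than $de$.
By Lemma \ref{generic}, they do not come within $LK$ of $x_\theta + \gamma$. By the same lemma, each $d$-tuple of progressions from (c)
contains at most one $d$-tuple of points whose sum does. We obtain a finite relation
\begin{equation} \label{rel}
\sum \tau(x_1) \cdots \tau(x_d) = 0, \qquad \hbox{summed over $x_1 + \cdots + x_d = x_\theta + \gamma$ in $G'$.}
\end{equation}

Consider a non-zero term of \eqref{rel}, with $x_l = a_l + z_l \cdot v_l$ on a progression from (c).
Lemma \ref{generic} gives a decomposition $W_I = V_1 \oplus \cdots \oplus V_d$, where $V_l$ has the $e$-tuple $\hat v_l$ as a basis.
Let $\pi_l$ be the projection onto $V_l$, and let $A_l : V_l \to \sR$ be the linear map sending $\hat v_l$ to $v_l$.
The vector $u = y_\theta - \sum z_l \cdot \hat v_l$ has height at most $K^c$, and $A(u)$ is within $L K^c$ of $\sum a_l - \gamma$.
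At most one vector has these properties, so $u$ is constant. Hence $x_l$ differs by a constant from
$$
\beta_l = A_l \pi_l (y_\theta) = \sum_{j \in I} \beta_{lj}, \qquad \hbox{where } \ \beta_{lj} = A_l \pi_l (y(x_{\theta_j})).
$$
This constant lies in $O(Y)$, because the support of $\tau$ is bounded below by $-O(L)$.
We take $C'$ so large that $\beta_l \in X(V_l, C')'$ and $\beta_{lj} \in X(\pi_l W_j, C')'$.
The point $\beta_l$ induces a generic ultrafilter, and so does $\beta_{lj}$ when $\pi_l W_j \ne 0$.
In particular, by Lemma \ref{generic}, every class in $\beta_l + G$ contains boundedly many points of the support of $\tau$,
and $\varphi$ gives their total mass.

Only finitely many tuples of cosets $\beta = (\beta_1 + G, \ldots, \beta_d + G)$ occur as $\gamma$ varies. Grouping the terms of \eqref{rel}, we get
$\sum_\beta \Psi_\beta = 0$, where
$$
\Psi_\beta(\gamma) = \sum \varphi(g_1) \cdots \varphi(g_d), \qquad \hbox{summed over $g_l \in \beta_l + G$ with $\textstyle\sum g_l = x_\theta + \gamma$.}
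$$
These sums are finite. So, if $\Lambda \in \F[G]$ annihilates one of the functions $\gamma \mapsto \varphi(\beta_l + \gamma)$,
then it annihilates $\Psi_\beta$. There are three cases.

Suppose that the support of some $V_l$ has more than $r$ elements. The shape $(V_l)$ has type larger than $(r,s)$, so it is not $C'$-essential.
Thus $\Psi_\beta$ is annihilated by a non-zero $\Lambda$ depending only on this shape.

Otherwise, the supports of the $V_l$ are disjoint and have $r$ elements each, since they cover the support of $W_I$.
Then $\pi_l$ is a coordinate projection, and the non-zero spaces $\pi_l W_j$, $j \in I$, form a shape with sum $V_l$.
Let $(r, s_l)$ be its type. We have $\sum s_l \ge |I| = ds$.If $s_l > s$ for some $l$, then this shape is not $C'$-essential. The points $\beta_{lj}$ depend on distinct variables,
so they induce a product of generic ultrafilters. Again $\Psi_\beta$ is annihilated by a non-zero $\Lambda$ depending only on the shape.

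In the remaining case, all the $s_l$ equal $s$ and each $W_j$ lies in a single $V_{l(j)}$.
So $V_l = W_{S_l}$ for an ordered partition $(S_l)$ of $I$ into members of $\cS$.
The sum $\sum_j (\beta_{l(j) j} - x_{\theta_j})$ is constant in $G'$, and by \eqref{const} so is each of its terms.
Thus $\beta_l + G = \sum_{j \in S_l} x_{\theta_j} + G$ and
$$
\Psi_\beta = (\varphi_{S_1} * \cdots * \varphi_{S_d})(\theta, \cdot).
$$

Distinct ordered partitions define distinct tuples of cosets, by \eqref{const}, since no $x_{\theta_j}$ is constant in $G'$.
If the tuple defined by a partition does not occur in \eqref{rel}, then the corresponding convolution is zero.
Therefore $-\Phi_I(\theta, \cdot)$ is a sum of functions $\Psi_\beta$ from the first two cases.
The shapes met in those cases are determined by $I$ and by a $d$-tuple of progressions from (c), so they belong to a finite set
independent of $\theta$. The product of the corresponding elements $\Lambda$ annihilates $\Phi_I$.

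\smallskip
Steps 1--3 contradict Lemma \ref{conv}. This proves Lemma \ref{growth}, and with it Theorem \ref{crit}.

\section{Proofs of Theorem \ref{main} and of the corollaries} \label{sec3}

\subsection{Auxiliary result.}

The following facts are due to Lawrence, Khovanskii--Pukhlikov, Brion \cite{Bri88}, and Barvinok \cite{Bar94};
see \cite[Sections 2--4]{BaPo99}. Polyhedra and cones in this statement are closed and rational, and $C^\circ$ is the polar of a cone $C$.

\begin{theorem} \label{barv}
There is a map $\Pi \mapsto \sigma_\Pi \in \Q(x_1, \ldots, x_k)$ which respects linear relations between indicator functions,
vanishes on polyhedra containing a line, and equals $\sum_{m \in \Pi \cap \Z^k} x^m$ wherever this series converges absolutely.
If $\Pi$ is a polytope with normal cones $C_a$ at its vertices $a$, then $\sigma_\Pi = \sum_a \sigma_{a + C_a^\circ}$.
Polarity respects linear relations between indicator functions of cones.
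Finally, a cone generated by $k$ integer vectors with determinant $\pm D$, $D > 1$, is, modulo cones of lower dimension, a signed sum of at most $k$ cones,
each generated by $k$ integer vectors with non-zero determinant of absolute value at most $D^{1 - 1/k}$.
\end{theorem}

\subsection{Proof of Theorem \ref{main}.}

The form $\ell$ is positive on the non-zero vectors of the recession cone of the closure of $\Pi$. Hence $|x| \ll 1 + |\ell(x)|$ on $\Pi$,
and $\ell$ is bounded below there. Up to a power of $z$, which plays no role,
$f(z) = \sum_{m \in \Pi \cap \Z^k} P(m) z^{\ell(m)}$ is thus a power series with coefficients of polynomial growth.
We check the hypothesis of Theorem \ref{crit} for every $M \ge 2$ and every large $N$.

The lattice points of $\Pi$ with $\ell(m) \le N$ lie in a cube of side $O(N)$. On the lattice points of this cube, each inequality defining $\Pi$
is equivalent to one with integer coefficients of size $N^{O(1)}$. Indeed, the conditions $h \cdot m \le h_0$ at the points which satisfy it and
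$h \cdot m \ge h_0 + 1$ at the others form a solvable system in the $k+1$ unknowns $(h, h_0)$, and Cramer's rule bounds a solution.
So the lattice points in question are those of a polytope defined by $O(1)$ integer inequalities of size $N^{O(1)}$.
We may assume that there is at least one. Adding generic rational numbers from $(0,1)$ to the right-hand sides, we make the polytope simple
and of full dimension without changing its lattice points.

Its $O(1)$ normal cones are generated by vectors with determinants $N^{O(1)}$. Apply the last assertion of Theorem \ref{barv} $O(\log M)$ times.
We find that the generating function of the polytope is a signed sum of $M^{O(1)}$ functions $\sigma_{a + C^\circ}$, where $C$ is generated by
integer vectors $h_1, \ldots, h_k$ with determinant $\pm D$ and $1 \le D \le N^{1/M}$.
The cone $C^\circ$ is generated by the integer vectors $u_i$ defined by $h_j \cdot u_i = - D \delta_{ij}$, and
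$$
\sigma_{a + C^\circ} = \frac{\sum_m x^m}{(1 - x^{u_1}) \cdots (1 - x^{u_k})},
$$
where $m$ runs over the lattice points of $a + \sum_i [0,1) u_i$. Two such points differ by $\sum y_i u_i / D$, with integers $|y_i| < D$.
Hence the numbers $\ell(m)$ lie in one progression of rank $k$ and size $N^{1/M}$, with generators $\ell(u_i)/D$.

Apply $P(x_1 \partial_1, \ldots, x_k \partial_k)$ to this decomposition. Choose an integer vector $h$ orthogonal to none of the vectors $u_i$,
substitute $x^m = z^{\ell(m)} \exp(t \, h \cdot m)$, and take the constant term at $t = 0$.
This writes the truncation of $f$ at order $N$ as a sum of terms, each equal to $z^{\ell(m)}$ times a polynomial of bounded degree in the $z^{\ell(u_i)}$,
divided by a bounded power of $\prod_{\ell(u_i) \ne 0} (1 - z^{\ell(u_i)})$.
Let $Q$ be the product of these powers over all the cones, with each exponent $\ell(u_i)$ replaced by its absolute value.
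The exponents $n \le N$ of $Qf$ then lie in translates of our $M^{O(1)}$ progressions.
The number of translates and the number of factors of $Q$ are bounded independently of $N$, so Theorem \ref{crit} applies.

The hypothesis of Theorem \ref{crit}, when it holds for all large $N$, passes to integer linear combinations: multiply the polynomials $Q$.
A product of two sums as in Theorem \ref{main} is a sum of the same kind over the product of the polyhedra. This gives the last assertion.

\subsection{Proofs of Corollaries \ref{beatty} and \ref{lambert}.}

Let $(a_n)$ be an integer sequence of polynomial growth. Suppose that, for arbitrarily large $J$, there are boundedly many integers $n_t$,
with $J < n_t \le J^{O(1)}$, and bounded integers $e_t$, such that
\begin{equation} \label{irr}
\sum_t e_t a_{n_t} \ne 0, \qquad \sum_t e_t a_{n_t + j} = 0 \quad (0 < |j| \le J).
\end{equation}
Then $\sum a_n b^{-n}$ is irrational. Otherwise the tails $g(n) = \sum_{j \ge 0} a_{n+j} b^{-j}$ would have a common denominator, whereas
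$\sum e_t g(n_t - J) = b^{-J} (\sum e_t a_{n_t} + o(1))$ is non-zero and tends to $0$.

For Corollary \ref{beatty}, Theorem \ref{main} applies to the polyhedron $n \ge 1$, $m_i \le n \alpha_i < m_i + 1$, with $\ell = n$ and $P = m_1 \cdots m_k$.
It remains to verify \eqref{irr}. Liouville's inequality bounds $\| h \cdot \alpha \|$ from below by a negative power of $2|h|$, for $h \in \Z^k \setminus \{0\}$,
where $\|\cdot\|$ is the distance to the nearest integer.
By the Erd\H{o}s--Tur\'an--Koksma inequality, there is $C$ such that any $\delta^{-C}$ consecutive multiples of $\alpha$ are $\delta$-dense modulo $\Z^k$, for small $\delta$.
Let $\eps$ be a negative power of $J$ such that $\eps < 1/(100kJ)$ and $\| j \alpha_1 \| > (k+3) \eps$ for $0 < |j| \le J$.
For $i \ge 2$, choose $x_i$ with $\| x_i + j \alpha_i \| \ge 1/(6J)$ for $|j| \le J$.
Take $n$ and $u$ in $(J, J^{O(1)}]$ such that $n \alpha$ and $u \alpha$ are within $\eps/(10k)$ of
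$(-\eps/2, x_2, \ldots, x_k)$ and $(\eps, 0, \ldots, 0)$ modulo $\Z^k$.
For $|j| \le J$, the integer $\lfloor (n + j + tu) \alpha_i \rfloor$ is an affine function of $t \in \{0, \ldots, k+1\}$,
except that it is smaller by $1$ when $(i,j,t) = (1,0,0)$. The difference of order $k+1$ with respect to $t$ gives \eqref{irr},
the first sum being $\pm \prod_{i \ge 2} \lfloor n \alpha_i \rfloor$.

For Corollary \ref{lambert}, let $p_1, \ldots, p_s$ be the primes and $p$ their product. Put
$f(z) = \sum_{u \in \cN} z^u / (1 - z^u)$, so that $a_n$ is the number of divisors of $n$ in $\cN$.
Let $h = \lfloor \log N / (M \log p) \rfloor$ and group the elements $u \le N$ of $\cN$ according to the largest $h$-th power $w$ dividing them.
There are $O(M^s)$ groups. Each contributes a polynomial of degree at most $p^h \le N^{1/M}$ in $z^w$, divided by $1 - z^{w p^h}$.
So Theorem \ref{crit} applies with $\rho = 1$.
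Now let $n \in \cN$ be large, and number the primes so that $p_1^k$ is the largest prime power dividing $n$.
Put $J = p_1^{k-1} - 1$ and $n' = n + p_1^{k-1} q_2 \cdots q_s$, where $q_i$ is the least power of $p_i$ exceeding $2n$.
For $|j| \le J$, the integers $n + j$ and $n' + j$ have the same $p_i$-adic valuations, except that the $p_1$-adic valuation of $n'$ is $k-1$.
Hence $a_{n+j} = a_{n'+j}$ for $j \ne 0$ and $a_n > a_{n'}$, which is \eqref{irr}.

\section{Concluding remarks} \label{sec4}

Replacing $\Pi$, $\ell$, and $P$ by $\Pi \times [0,1]$, $\ell + t$, and $(1 - (b+1)t) P$, where $t$ is the new coordinate,
multiplies the generating series by $1 - bz$. So a series which is not a rational function can take a rational value at $1/b$.
This does not happen when its coefficients lie in $\{0, \ldots, b-1\}$.
We expect the number in Theorem \ref{mainex} to be irrational, hence transcendental, whenever
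$1, \alpha_1, \ldots, \alpha_k$ are linearly independent over $\Q$, but we have not proved this.

\medskip

The integrality of $b$ is used in Step 3 of the proof of Lemma \ref{growth}, where a short gap forces a long partial sum to vanish.
For one rotation of the circle, the results of \cite{BuLa23,LuOuWo25} hold in every algebraic base.
Our argument gives no analogue of Theorem \ref{main} for a base such as $3/2$.

\end{document}
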